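# Rational Subset Membership in metabelian groups with torsion commutators and vector addition systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the finitely generated metabelian groups with torsion commutator subgroup in which Rational Subset Membership is decidable. Up to finite index, they are exactly the groups $\mathbb Z^d$, $A\wr\mathbb Z$ and $(A\wr\mathbb Z)\times\mathbb Z$, where $A$ is finite abelian. Every other group of the class contains a fixed rational subset with undecidable membership. This applies to $((\mathbb Z/2\mathbb Z)\wr\mathbb Z)\times\mathbb Z^2$, and to every finitely presented group of the class that is not virtually abelian.

For $A\neq0$, we show that the problem in $(A\wr\mathbb Z)\times\mathbb Z$ is equivalent to reachability in vector addition systems, and hence Ackermann-complete. Our algorithm splits a walk of the lamplighter into a bounded part and an optimal transport problem.

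## 1 Introduction

#### Membership problems in infinite groups

Let $G$ be a finitely generated group. The *Rational Subset Membership* problem takes an element $g\in G$ and a finite automaton whose transitions are labelled by elements of $G$. It asks whether $g$ is the product of the labels along an accepting path. Automata with one state give *Submonoid Membership* and *Subgroup Membership* as special cases. The general problem is equivalent to emptiness for automata that use $G$ as their storage [15].

Rational Subset Membership is decidable in abelian groups, and its decidability is preserved under finite extensions [14]. It is therefore natural to classify, up to finite index, the groups of a given class in which it is decidable.

#### Metabelian groups with torsion commutators

A group is *metabelian* if its commutator subgroup is abelian. Subgroup Membership is decidable in all finitely generated metabelian groups [24], but Submonoid Membership is already undecidable in $\mathbb Z\wr\mathbb Z$ [19].

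Torsion changes the picture. Dong [9] proved that Submonoid Membership is decidable in $\mathcal Y\rtimes\mathbb Z^n$ for every finitely presented $\mathbb F_p[X_1^\pm,\dots,X_n^\pm]$-module $\mathcal Y$. He singled out the groups with torsion commutator subgroup as the first stage in a classification of metabelian groups. Dong and Shafrir [11] extended the underlying theorem on S-unit equations to torsion with two prime divisors. Subgroup Membership with non-abelian lamps is treated in [10].

Much less was known about rational subsets in this class. Lohrey, Steinberg and Zetzsche [19] proved decidability in the lamplighter groups $A\wr\mathbb Z$ with $A$ finite. Lohrey and Steinberg [18] proved undecidability in $(\mathbb Z/p\mathbb Z)\wr\mathbb Z^2$, using tilings. The Post Correspondence Problem gives undecidability in groups containing a direct product of two free monoids of rank two. These results do not cover $(A\wr\mathbb Z)\times\mathbb Z^d$ for $d\ge1$, nor Baumslag's finitely presented group
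$$\Gamma_p=\mathbb F_p[X^\pm,(1+X)^{-1}]\rtimes\mathbb Z^2,$$
in which the generators of $\mathbb Z^2$ act by $X$ and $1+X$ (see [1]).

#### Contributions of this paper

We settle Rational Subset Membership for every finitely generated metabelian group with torsion commutator subgroup (Theorem 3.1). The answer depends on two integers: the rank of the abelianization, and the rank of its action on the commutator subgroup. There are three ingredients.

* In $(A\wr\mathbb Z)\times\mathbb Z$, the problem is decidable and equivalent to reachability in vector addition systems (Theorem 3.2).
* With one more factor $\mathbb Z$, it is undecidable (Theorem 3.3).
* It is undecidable whenever the action has rank at least two (Theorem 3.4). No splitting of the group is assumed.

As a consequence, Dong's example of a finite extension that destroys decidability of Submonoid Membership is an instance of a general rule. Such an extension exists for every $\mathcal Y\rtimes\mathbb Z^n$ with $\mathcal Y$ infinite, after adding central factors $\mathbb Z$ (Corollary 3.7).

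The classification concerns rational subsets. It does not determine the status of Submonoid Membership throughout the class. It also does not address groups whose commutator subgroup has elements of infinite order, such as the solvable Baumslag–Solitar groups treated in [6].

Several tools are borrowed. Counters are encoded by matchings between marked positions, as in logics on data words [5]. Repeated sweeps compute products, as in two-way Parikh automata [12], although our automata cannot read their tape. The zero test in Section 5 is that of Czerwiński, Lasota, Lazić, Leroux and Mazowiecki [7]. The use of valuations follows Bieri and Strebel [4], and separating terms by the Frobenius map is standard for S-unit equations in positive characteristic (see [11]).

## 2 Preliminaries

#### Lamplighter groups and modules

For a finite abelian group $A$, the group $A\wr\mathbb Z=A[X^\pm]\rtimes\mathbb Z$ consists of pairs $(f,z)$, with product
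$$(f,z)(f',z')=(f+X^zf',\,z+z').$$
The coefficient of $X^i$ in $f$ is the *lamp* at position $i$, and $z$ is the position of the *pointer*.

Let $G$ be a finitely generated metabelian group and $M=[G,G]$. We write $M$ additively. Conjugation, $g\cdot m=gmg^{-1}$, makes $M$ a finitely generated module over $\mathbb Z[G/M]$. Hence, if $M$ is torsion, then $TM=0$ for some $T\ge1$. Define
$$h(G)=\operatorname{rank}(G/M),\qquad r(G)=\operatorname{rank}(G/C_G(M)).$$
Here $C_G(M)$ is the centralizer of $M$, and rank means torsion-free rank. We have $r(G)\le h(G)$.

#### Rational subsets

A subset of $G$ is *rational* if it is accepted by a finite automaton labelled by elements of $G$. Equivalently, it is built from finite sets by unions, products and the Kleene star. Group elements are given as words in fixed generators.

**Lemma 2.1** ([14]). *If $H$ has finite index in $G$, then Rational Subset Membership in $G$ reduces to the same problem in $H$.*

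The reduction records the current coset in the state and rewrites the labels, so it takes polynomial time.

**Lemma 2.2** ([13, 23]). *Every rational subset of $\mathbb Z^d$ is effectively definable in Presburger arithmetic. For a definable partial function $\mathbb Z\to\mathbb Z$, one can compute $P\ge1$ such that the function is either affine or nowhere defined on each **ray***
$$\{n+kP\operatorname{sgn}(n)\mid k\in\mathbb N\},\qquad P\le|n|<2P.$$

These computations are primitive recursive, and $P$ may be replaced by any positive multiple.

#### Vector addition systems and counter machines

A *vector addition system with states* (VASS) is a finite automaton whose transitions are labelled by vectors in $\{-1,0,1\}^k$. The coordinates are called *counters*. A *run* is an accepting path such that every prefix has a non-negative sum of labels and the total sum is zero. Larger updates can be split into unit steps.

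**Theorem 2.3** ([8, 16, 17, 20]). *It is decidable whether a given VASS has a run. This problem, called reachability, is Ackermann-complete under primitive recursive reductions.*

We also fix a machine $\mathcal M$ with two counters $x_1,x_2\in\mathbb N$, for which it is undecidable whether it halts from $(n,0)$, given $n$ [21]. Its transitions are increments, decrements (possible when the counter is positive) and zero tests (possible when it is zero). We may assume that it halts only with both counters zero.

## 3 Main results and consequences

Our main result is the following classification.

**Theorem 3.1.** *Let $G$ be a finitely generated metabelian group whose commutator subgroup is torsion. Then Rational Subset Membership is decidable in $G$ if and only if $r(G)=0$, or $r(G)=1$ and $h(G)\le2$. More precisely, the following table holds, with $A$ a non-zero finite abelian group.*

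| $r(G)$ | $h(G)$ | a subgroup of finite index | Rational Subset Membership |
|---|---|---|---|
| $0$ | any | $\mathbb Z^{h(G)}$ | decidable [14] |
| $1$ | $1$ | $A\wr\mathbb Z$ | decidable [19] |
| $1$ | $2$ | $(A\wr\mathbb Z)\times\mathbb Z$ | Ackermann-complete |
| $1$ | $\ge3$ | $(A\wr\mathbb Z)\times\mathbb Z^{h(G)-1}$ | undecidable |
| $\ge2$ | $\ge 2$ | | undecidable |

*In the last two rows, $G$ contains a fixed rational subset with undecidable membership.*

By Lemma 2.1, this also settles all finite extensions of such groups. Examples are the finitely generated solvable subgroups of $\mathsf{GL}_2(\mathbb K)$ for a field $\mathbb K$ of positive characteristic.

Theorem 3.1 combines four statements.

**Theorem 3.2.** *Let $A$ be a non-zero finite abelian group. Rational Subset Membership in $(A\wr\mathbb Z)\times\mathbb Z$ and VASS reachability are equivalent under primitive recursive reductions.*

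**Theorem 3.3.** *Let $A$ be a non-zero finite abelian group. Then $(A\wr\mathbb Z)\times\mathbb Z^2$ contains a rational subset with undecidable membership.*

**Theorem 3.4.** *Let $G$ be as in Theorem 3.1, with $r(G)\ge2$. Then $G$ contains a rational subset with undecidable membership.*

**Proposition 3.5.** *Let $G$ be as in Theorem 3.1. If $r(G)=0$, then $[G,G]$ is finite and $G$ is virtually $\mathbb Z^{h(G)}$. If $r(G)=1$, then $G$ has a finite index subgroup $(A\wr\mathbb Z)\times\mathbb Z^{h(G)-1}$ with $A\ne0$ finite abelian.*

*Proof of Theorem 3.1.* Proposition 3.5 gives the third column. By Lemma 2.1, the first three rows follow from [14], from [19], and from Theorems 3.2 and 3.3's companion result Theorem 2.3, respectively. A rational subset of a subgroup is rational in $G$, so the fourth row follows from Theorem 3.3. The last row is Theorem 3.4. ∎

Theorem 3.2 is proved in Sections 4 and 5, Theorem 3.3 in Section 5, Theorem 3.4 in Section 6, and Proposition 3.5 in Section 7. Note that Theorems 3.2 and 3.3 together show that a direct product with $\mathbb Z$ can destroy decidability of Rational Subset Membership.

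**Corollary 3.6.** *A finitely presented metabelian group with torsion commutator subgroup has decidable Rational Subset Membership if and only if it is virtually abelian.*

*Proof.* For $A\ne0$, the group $A\wr\mathbb Z$ is not finitely presented [2]. Finite presentability passes to finite index subgroups and to direct factors. This excludes the second and third rows of the table. ∎

**Corollary 3.7.** *Let $\mathcal Y$ be an infinite finitely presented $\mathbb F_p[X_1^\pm,\dots,X_n^\pm]$-module, and let $G=\mathcal Y\rtimes\mathbb Z^n$. For some $d$, Submonoid Membership is decidable in $G\times\mathbb Z^d$ and undecidable in a finite extension of it.*

*Proof.* The subgroup $[G,G]$ has finite index in $\mathcal Y$, so it is infinite and $r(G)\ge1$. By Theorem 3.1, the group $L=G\times\mathbb Z^2$ has a rational subset with undecidable membership.

Shafrir [25, Theorem 8.1] showed that membership in a fixed rational subset of a group $L$ reduces to membership in a finitely generated submonoid of $L\times H$, for some finitely generated virtually abelian $H$. Here $L\times H$ contains $G\times\mathbb Z^d=\mathcal Y\rtimes\mathbb Z^{n+d}$ with finite index, for some $d$. Submonoid Membership is decidable in this subgroup by the main theorem of [9]. ∎

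The example in [9] has $G=(\mathbb Z/2\mathbb Z)\wr\mathbb Z^2$. Corollary 3.7 applies even to the one-dimensional lamplighter groups.

## 4 From Rational Subset Membership to vector addition systems

In this section we reduce Rational Subset Membership in $(A\wr\mathbb Z)\times\mathbb Z$ to VASS reachability. In Step 1, we remove closed walks of negative weight. In Step 2, we replace a walk by a bounded function and a matching. In Step 3, we search for these two objects with a VASS.

After appending the inverse of the target and subdividing transitions, we may assume the following. The target is the neutral element. The automaton has state set $Q$, transition set $E$, and distinct initial and final states $q_I,q_F$. Each $e\in E$ adds $a_e\in A$ to the lamp under the pointer, then moves the pointer by $\delta_e\in\{-1,0,1\}$, and adds a *weight* $w_e\in\mathbb Z$ to the last coordinate.

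The *configuration graph* has vertex set $Q\times\mathbb Z$. A transition $e$ from $q$ to $q'$ gives, for each $i\in\mathbb Z$, an edge $(e,i)$ from $(q,i)$ to $(q',i+\delta_e)$. A *solution* is a walk from $u_I=(q_I,0)$ to $u_F=(q_F,0)$ that has weight zero and leaves all lamps unchanged. We must decide whether a solution exists.

**Example 4.1.** Let $A=(\mathbb Z/2\mathbb Z)^2$, so that each position has a red and a blue lamp. A state $q_+$ has a loop moving right with weight $0$. A state $q_-$ has a loop moving left with weight $\gamma\in\{0,1\}$. Passing from $q_-$ to $q_+$ switches the red lamp, and passing back switches the blue lamp. Both transitions have weight $1$.

Suppose a closed walk must light a block of $n$ red lamps and, after a gap of length $m$ to its right, a block of $n$ blue lamps. Let $n\ge3$ be odd. If $\gamma=0$, the least weight is $2n$, and a walk of this weight crosses the gap $2n$ times. So we cannot bound the number of crossings.

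If $\gamma=1$, that walk weighs at least $nm$. For large $m$, it is cheaper to cross the gap only twice and to make $n-1$ extra turns at one position beside each block. These turns leave no trace, because $n-1$ is even. The proof of Lemma 4.5 shows that this dichotomy is general. ■

#### Step 1: closed walks and distances

Let $Q^+$ (respectively $Q^-$) be the set of states $q$ such that $(q,0)$ lies on a closed walk of positive (respectively negative) weight. By Lemma 2.2, we can compute these sets, and one such weight for each of their elements. Let $N$ be $|A|$ times the product of the absolute values of these weights. Repeating a closed walk a multiple of $|A|$ times does not change the lamps. Hence:

$(*)$ At each vertex with state in $Q^\pm$, there is a closed walk of weight $\pm N$ that leaves all lamps unchanged.

**Lemma 4.2.** *The problem reduces to three instances in which no closed walk has negative weight.*

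*Proof.* For solutions that avoid $Q^-$, delete $Q^-$. For solutions that avoid $Q^+$, delete $Q^+$ and negate all weights.

By $(*)$, a solution visiting both sets exists if and only if some walk from $u_I$ to $u_F$ visits both sets, leaves the lamps unchanged, and has weight divisible by $N$. Record the two visits and the weight modulo $N$ in the state, and set all weights to zero. This gives the third instance. ∎

From now on, no closed walk has negative weight. The symbols $Q^+$ and $N$ refer to the new instance.

By a *component* we mean a strongly connected component of the configuration graph. Write $u\sim v$ if $u$ and $v$ lie in the same component. In this case, let $d(u,v)$ be the least weight of a walk from $u$ to $v$. The minimum exists, because a fixed return walk gives a lower bound. The function $d$ is invariant under translation and satisfies the triangle inequality.

For rationals $\mu_q^+,\mu_q^-$, to be chosen below, and for $(q,0)\sim(q',n)$, put
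$$\ell_q(n)=\begin{cases}\mu_q^+\,n&n\ge0,\\ \mu_q^-\,|n|&n<0,\end{cases}\qquad\quad \rho_{qq'}(n)=d\big((q,0),(q',n)\big)-\ell_q(n).$$

**Lemma 4.3.** *One can compute integers $P,\kappa\ge1$ and rationals $\mu_q^\pm$ with the following properties.*

1. *There are at most $P|Q|$ infinite components.*
2. *The pair $(\mu^+,\mu^-)$ is constant on each component. It is zero on finite components, and always $\mu^++\mu^-\ge0$.*
3. *On each ray, $\rho_{qq'}$ is constant or nowhere defined. Moreover, $|\rho_{qq'}|\le\kappa$.*

*Proof.* The partial functions $d_{qq'}(n)=d((q,0),(q',n))$ are Presburger definable. Take a common $P$ for them as in Lemma 2.2.

An infinite component contains two vertices with the same state $q$. Thus $(q,0)\sim(q,n)$ for some $n\ne0$, and then $(q,0)\sim(q,kn)$ for all $k\in\mathbb Z$. So $d_{qq}$ is defined on the rays through $P$ and $-P$. Therefore every infinite component is invariant under translation by $P$, which proves (1).

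If $(q,0)$ lies in a finite component, set $\mu_q^\pm=0$. No $d_{qq'}$ is then defined on a ray. Otherwise, define $\mu_q^\pm$ by
$$d_{qq}(\pm kP)=\mu_q^\pm\,kP+O(1),\qquad k\in\mathbb N.$$
Closed walks have non-negative weight, so $\mu_q^++\mu_q^-\ge0$.

Let $(q,0)\sim(q',n)$ lie in an infinite component, and let $kP$ be a multiple of $P$ with $|n-kP|<P$. The vertices $(q,kP)$ and $(q',n-kP)$ lie in the same component. Up to translation, there are only finitely many pairs of vertices whose positions differ by less than $P$. By the triangle inequality, $d_{qq'}(n)$ therefore differs from both $d_{qq}(kP)$ and $d_{q'q'}(kP)$ by a bounded amount.

It follows that $\mu_q^\pm=\mu_{q'}^\pm$ and that $\rho_{qq'}$ is bounded. A bounded affine function on a ray is constant. Thus $\rho_{qq'}$ takes only its values on $|n|<2P$, and we can compute $\kappa$. ∎

#### Step 2: from walks to matchings

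For a finitely supported function $f$ on the edges, let $w(f)$ be its total weight. Let $\partial f(u)$ be its sum over the edges leaving $u$, minus its sum over the edges entering $u$.

A *skeleton* is a finitely supported function $b\colon E\times\mathbb Z\to\{0,\dots,N\}$ satisfying three conditions.

* **(S1)** The edges with $b>0$, taken without orientation, form a connected graph containing $u_I$ and $u_F$.
* **(S2)** $\sum_{e}b(e,i)\,a_e=0$ for every position $i$.
* **(S3)** The function $\beta=(\mathbf 1_{u_I}-\mathbf 1_{u_F}-\partial b)/N$ takes integer values.

We have $|\beta(u)|\le|E|+1$, and $\beta$ vanishes outside the graph in (S1).

A *matching* for $b$ is a finite multiset $\Pi$ of pairs $(u,v)$ with $u\sim v$. Each vertex $u$ must occur exactly $\max(\beta(u),0)$ times as a first entry and $\max(-\beta(u),0)$ times as a second entry. Put $d(\Pi)=\sum_{(u,v)\in\Pi}d(u,v)$.

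A *certificate* consists of a skeleton $b$, a matching $\Pi$ for $b$, and $s\in\mathbb N$, such that
$$w(b)+N\,d(\Pi)+Ns=0.\tag{1}$$
We also require $s=0$ unless the graph in (S1) contains a vertex with state in $Q^+$.

**Lemma 4.4.** *If a certificate exists, then a solution exists.*

*Proof.* For every $(u,v)\in\Pi$, add to $b$ exactly $N$ copies of a walk of least weight from $u$ to $v$. The resulting multiset $f$ of edges is connected, and $\partial f=\partial b+N\beta=\mathbf 1_{u_I}-\mathbf 1_{u_F}$. By Euler's theorem, $f$ is the multiset of edges of a walk from $u_I$ to $u_F$.

Since $A$ is abelian and $|A|$ divides $N$, condition (S2) shows that this walk leaves the lamps unchanged. Its weight is $-Ns$ by (1). If $s>0$, insert $s$ copies of a closed walk given by $(*)$. ∎

A pair with positions $(i,j)$ *crosses $x\in\mathbb Z$ rightwards* if $i\le x<j$, and *leftwards* if $j\le x<i$. The *rate* $\sigma(x)$ of a matching is the sum of $\mu^+$ over the pairs crossing $x$ rightwards, plus the sum of $\mu^-$ over those crossing leftwards. By the definition of $\rho$,
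$$d(\Pi)=\sum_{x\in\mathbb Z}\sigma(x)\;+\sum_{((q,i),(q',j))\in\Pi}\rho_{qq'}(j-i).\tag{2}$$

The next lemma is the key point. Arbitrarily many pairs may cross a position, but their rate can be kept bounded.

**Lemma 4.5.** *One can compute $B$ such that, if a solution exists, then some certificate satisfies $|\sigma(x)|\le B$ for all $x$.*

*Proof.* Let $f$ count how often a solution uses each edge. Put $b=0$ where $f=0$. Elsewhere, let $b$ be the representative of $f$ modulo $N$ in $\{1,\dots,N\}$. Then $b$ is a skeleton, and $g=(f-b)/N$ is a non-negative integer function with $\partial g=\beta$.

An edge with $g>0$ is used at least twice by the solution, so both its ends lie in one component. Decompose $g$ into cycles and into paths from vertices with $\beta>0$ to vertices with $\beta<0$. The endpoints of these paths form a matching $\Pi_0$. Cycles have non-negative weight, so $d(\Pi_0)\le w(g)$.

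Among the finitely many matchings for $b$, choose $\Pi$ with $d(\Pi)$ least. Put $s=w(g)-d(\Pi)\ge0$. Equation (1) holds because $w(f)=0$.

Suppose the solution visits no state in $Q^+$. Then every closed walk in a visited component has weight zero, since a positive one could be reached and repeated. So on these components there is a function $\varphi$ such that each edge $u\to v$ within a component has weight $\varphi(v)-\varphi(u)$. Both $w(g)$ and $d(\Pi)$ equal $-\sum_u\beta(u)\varphi(u)$, so $s=0$. Thus $(b,\Pi,s)$ is a certificate in all cases.

It remains to bound the rate. Finite components contribute nothing. Fix a position $x$ and an infinite component $C$. Let $R$ and $L$ be the numbers of pairs in $C$ crossing $x$ rightwards and leftwards.

The difference $R-L$ is the sum of $\beta$ over the vertices of $C$ at positions at most $x$. This is the net flow of $g$ from position $x$ to $x+1$ inside $C$. The part of the solution inside $C$ is a single subwalk, so the corresponding net flow of $f$ is $-1$, $0$ or $1$. That of $b$ has absolute value at most $N|E|$. Hence
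$$|R-L|\le|E|+1.\tag{3}$$

**Case 1: $\mu^++\mu^-=0$ on $C$.** The contribution of $C$ to $\sigma(x)$ is $\mu^+(R-L)$, which is bounded by (3).

**Case 2: $\mu^++\mu^->0$ on $C$.** Choose an integer $D$ with $D(\mu^++\mu^-)>2\kappa$. At most $K=(2D+1)|Q|(|E|+1)$ pairs have an entry at a position in $[x-D,x+D]$.

Suppose that $R>K$ and $L>K$. Then $\Pi$ contains pairs $(u,v)$ and $(u',v')$ in $C$, with $u,v'$ to the left of this interval and $v,u'$ to its right. Replace them by $(u,v')$ and $(u',v)$. This gives another matching. The sum of the two displacements is unchanged, and the sum of their absolute values drops by at least $4D$. Since
$$\ell_q(n)=\tfrac12(\mu^+-\mu^-)\,n+\tfrac12(\mu^++\mu^-)\,|n|,$$
the value $d(\Pi)$ drops by at least $2D(\mu^++\mu^-)-4\kappa>0$. This contradicts minimality.

So $\min(R,L)\le K$, and (3) bounds both $R$ and $L$.

Summing over the at most $P|Q|$ infinite components gives a computable $B$. ∎

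#### Step 3: from matchings to vector addition systems

**Lemma 4.6.** *One can construct a VASS that has a run if and only if some certificate satisfies $|\sigma(x)|\le B$ for all $x$.*

*Proof.* The VASS scans a finite interval of positions from left to right. It guesses which position is $0$, and guesses $b$ one column at a time.

*The skeleton.* Conditions (S2) and (S3), and the values of $\beta$, depend on three consecutive columns and on the location of $0$. For (S1), the finite control remembers how the edges guessed so far connect the vertices of the last two columns. It also remembers whether zero, one or more connected pieces have been left behind, and whether a state in $Q^+$ has occurred.

*The matching.* A *type* is a triple $(q,q',n)$ with $|n|<2P$ and $(q,0)\sim(q',n)$. A *short* type, with $|n|<P$, stands for pairs $((q,i),(q',j))$ with $j-i=n$. A *long* type stands for such pairs with $j-i$ on the ray through $n$. By Lemma 4.3, the types describe exactly the pairs $u\sim v$, and the type of a pair determines $\rho$ and $\mu^\pm$.

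A pair is *opened* at its left end, where its type is guessed. It is kept in the finite control until the scan has advanced $|n|$ positions. Only boundedly many pairs are kept in this way, because $\beta$ is bounded. At that point, a pair of short type must be *closed*.

A pair of long type instead increments a counter indexed by its type and the current position modulo $P$. It can be closed, by decrementing that counter, at this or any later position with the same residue.

At each vertex, the control checks that the pairs opened and closed there agree with $\beta$. At the end it must hold no pair. The requirement that the counters end at zero ensures that all other pairs are closed too.

*The weight.* The control stores the current rate and updates it whenever a pair is opened or closed. It may advance from $x$ to $x+1$ only if $|\sigma(x)|\le B$. The rates have a common denominator, and boundedly many updates occur at each position, so finitely many states suffice.

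An accumulator receives $N\rho_{qq'}(n)$ when a pair is opened. At each position $x$, it also receives $N\sigma(x)$ and the weight of the column of $b$. If a state in $Q^+$ has occurred, it may finally receive $N$ any number of times. By (2), it then holds the left side of (1).

After clearing denominators, we represent the accumulator by two counters, one for positive and one for negative contributions. A final loop decrements both together. They can reach zero exactly when (1) holds. ∎

By Lemmas 4.4–4.6, this VASS has a run if and only if a solution exists. The three instances of Lemma 4.2 can be combined by a disjoint union. All constructions are primitive recursive, so this proves one direction of Theorem 3.2.

## 5 From vector addition systems to Rational Subset Membership

We now prove the other direction of Theorem 3.2, together with Theorem 3.3. One factor $\mathbb Z$ will force the lamps to simulate counters exactly. A second factor will measure an area.

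#### Step 1: simulating counters by lamps

A *weighted VASS* has an integer weight on each transition. The *area* of a run is the sum, over its transitions, of the value of the first counter after that transition. The *value* of a run is its total weight plus its area.

Let $\mathcal V$ be a weighted VASS with $k\ge2$ counters. Let $\mathcal V_n$ first increment the last counter $n$ times, with weight zero, and then behave as $\mathcal V$.

Choose a prime $p$ dividing $|A|$. Grouping positions in blocks of length $2k$ embeds $(\mathbb Z/p\mathbb Z)^{2k}\wr\mathbb Z$ in $A\wr\mathbb Z$. Let $t$ be the shift of this subgroup, and let $u_1,v_1,\dots,u_k,v_k$ be the standard basis of its lamp group at position $0$. Let $c,s$ be a basis of the central factor $\mathbb Z^2$.

**Lemma 5.1.** *One can construct a rational subset $S$ and an element $g$ of $(A\wr\mathbb Z)\times\mathbb Z^2$ with the following property. For all $n\in\mathbb N$ and $y\in\mathbb Z$, we have $s^y\in g^nS$ if and only if $\mathcal V_n$ has a run of value $y$.*

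*Proof.* Label a transition with vector $(a_1,\dots,a_k)$ and weight $w$ by
$$\prod_{a_j=1}(u_jc^{-1})\prod_{a_j=-1}(v_jc^{-1})\cdot t\,s^w.$$
Let $S_0$ be the set accepted by $\mathcal V$ with these labels, and let $g=u_kc^{-1}t$. Put $t_1=ts$, and $t_j=t$ for $j\ge2$. Define
$$S_j=\big(\{t,t^{-1}\}^*\,u_j^{-1}\,t_j\,t_j^*\,v_j^{-1}c^2\big)^*,\qquad S=S_0S_1\cdots S_k\{t,t^{-1}\}^*.$$

An element of $g^nS_0$ comes from an accepting path of $\mathcal V_n$. Number its transitions from $0$. Let $I_j$ and $D_j$ be the sets of times at which it increments and decrements counter $j$. The element lights the lamps $u_j$ at the positions in $I_j$, and the lamps $v_j$ at the positions in $D_j$.

Each repetition in $S_j$ chooses arbitrary positions $i<i'$. It subtracts $u_j$ at $i$ and $v_j$ at $i'$. Suppose there are $r_j$ repetitions. If all lamps end at zero, then every element of $I_j$ occurs as some $i$, and every element of $D_j$ as some $i'$. Thus $r_j\ge\max(|I_j|,|D_j|)$.

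The exponent of $c$ in the whole product is
$$\sum_j\big(2r_j-|I_j|-|D_j|\big).$$
Hence the lamps and this exponent all vanish if and only if, for every $j$, the chosen pairs form a bijection from $I_j$ to $D_j$. A bijection with $i<i'$ exists exactly when counter $j$ stays non-negative and ends at zero. The last factor of $S$ allows the pointer to return to $0$.

Finally, for any such bijection with $j=1$, the sum of the differences $i'-i$ is the area. So the exponent of $s$ is the value of the run. ∎

*Proof of Theorem 3.2.* Section 4 gives one reduction. For the other, take $n=0$ in Lemma 5.1 and project away the generator $s$. The image of $S$ in $(A\wr\mathbb Z)\times\mathbb Z$ contains the neutral element if and only if $\mathcal V$ has a run. ∎

#### Step 2: using the area for zero tests

**Lemma 5.2.** *There is a weighted VASS $\mathcal V$ such that $\mathcal V_n$ has a run of value zero if and only if $\mathcal M$ halts from $(n,0)$.*

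*Proof.* The counters are $y,b,x_1,\bar x_1,x_2,\bar x_2,z$, in this order. A *test of $x_i$* consists of three parts:

* a loop that decrements $\bar x_i$ and increments $x_i$, with weight $-1$;
* a loop that decrements $x_i$ and increments $\bar x_i$, with weight $-1$;
* two decrements of $b$.

If $x_i+\bar x_i=C$, then a test has weight at least $-2C$. Equality forces $x_i=0$ both before and after the test. Conversely, equality is achievable when $x_i=0$.

All other transitions have weight zero. The VASS performs the following phases in order, with no additional transitions between them.

1. Repeat: increment $y,b,\bar x_1,\bar x_2$ together.
2. Repeat: increment $b$.
3. Repeat: decrement $y$.
4. Repeat: decrement $z$ and $\bar x_1$, and increment $x_1$.
5. Simulate $\mathcal M$ until it halts. Accompany each change of $x_i$ by the opposite change of $\bar x_i$, and replace zero tests by the tests above.
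6. Repeat: test $x_1$.
7. Repeat: decrement $\bar x_1$ and $\bar x_2$ together.

Consider a run of $\mathcal V_n$ in which phase 1 has $C$ steps and phase 2 has $D$ steps. All counters end at zero, so phase 3 has $C$ steps and phase 4 has $n$ steps. For the same reason, there are exactly $(C+D)/2$ tests. The area is
$$\frac{C(C+1)}2+CD+\frac{C(C-1)}2=C(C+D).$$
During the tests we have $x_i+\bar x_i=C$. Thus the value is non-negative, and it is zero exactly when every test has weight $-2C$. In that case, phase 5 is a correct halting computation from $(n,0)$.

Conversely, take a halting computation and let $C$ bound its counters. Use phase 6 to bring the total number $\tau$ of tests to at least $C/2$. Taking $D=2\tau-C$ and performing every test completely gives a run of value zero. ∎

*Proof of Theorem 3.3.* Apply Lemma 5.1 to the VASS of Lemma 5.2. Then $g^{-n}\in S$ if and only if $\mathcal M$ halts from $(n,0)$. ∎

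## 6 Actions of rank at least two

In this section we prove Theorem 3.4. Let $M=[G,G]$ and assume $r(G)\ge2$.

**Example 6.1.** In $\Gamma_2$, regard the element $X^i(1+X)^j$ as a lamp at $(i,j)$. The lamps at $(0,0)$, $(1,0)$ and $(0,1)$ sum to zero, so a planar pattern cannot be recovered from its sum. However, suppose the lit positions increase strictly in both coordinates. Then the valuations of the sum at $X$ and at $1+X$ give the first position, and the others follow by induction. We will simulate a machine using only such increasing patterns. ■

#### Step 1: finding two valuations

Call a homomorphism $\chi\colon G\to\mathbb Z$ a *valuation character* if $\chi=v\circ\lambda$ for the following data:

* a field $\mathbb K$ of positive characteristic, with a valuation $v\colon\mathbb K^*\to\mathbb Z$;
* a homomorphism $\lambda\colon G\to\mathbb K^*$;
* a non-zero additive map $\psi\colon M\to\mathbb K$ with $\psi(g\cdot m)=\lambda(g)\psi(m)$.

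**Lemma 6.2.** *There are two linearly independent valuation characters.*

*Proof.* Let $R$ be the quotient of $\mathbb Z[G/M]$ by the annihilator of $M$. It is a finitely generated commutative ring of positive characteristic.

Let $\mathfrak p$ be a minimal prime of $R$, and let $\mathbb K$ be the fraction field of $R/\mathfrak p$. The $R$-module $M$ is finitely generated and faithful, so $M\otimes_R\mathbb K\ne0$ by Nakayama's lemma. Hence there is a non-zero $R$-linear map $\psi\colon M\to\mathbb K$. Let $\lambda\colon G\to\mathbb K^*$ be the natural map.

If $\lambda(g)$ is transcendental over the prime field, extend it to a transcendence basis. The $\lambda(g)$-adic valuation of the resulting rational function field extends to a discrete valuation of its finite extension $\mathbb K$. So some valuation character is non-zero on $g$.

Now suppose all valuation characters vanish on $g$. Then $g$ is a root of unity modulo each of the finitely many minimal primes. Hence $g^k-1$ is nilpotent in $R$ for some $k\ge1$. The subring generated by $g$ is therefore finite, and $g$ acts on $M$ with finite order.

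If all valuation characters were multiples of one homomorphism to $\mathbb Z$, its kernel would have torsion image in $G/C_G(M)$. This would give $r(G)\le1$. ∎

Fix independent valuation characters $\chi_1,\chi_2$, with data $\mathbb K_i,v_i,\lambda_i,\psi_i$, and let $p_i$ be the characteristic of $\mathbb K_i$. Write $\chi=(\chi_1,\chi_2)$.

Given $s_1,s_2\in G$, a polynomial $f\in\mathbb Z[Y_1^\pm,Y_2^\pm]$ acts on $M$, with $Y_j$ acting as $s_j$. We write $\lambda_i(f)$ for its value at $(\lambda_i(s_1),\lambda_i(s_2))$.

The elements $s_1,s_2$ need not commute. The next lemma separates their commutator from two kinds of markers.

**Lemma 6.3.** *There are $s_1,s_2\in G$, $m_1,m_2\in M$ and $K\ge1$ such that $\chi(s_1)=K(2,1)$, $\chi(s_2)=K(1,2)$, and*
$$f_0\cdot[s_1,s_2]+f_1\cdot m_1+f_2\cdot m_2=0\quad\Longrightarrow\quad\lambda_i(f_1)=\lambda_i(f_2)=0\ \text{ for }i=1,2.$$

*Proof.* The image of $\chi$ contains $k\mathbb Z^2$ for some $k\ge1$. Choose $\nu$ with $p_1^\nu,p_2^\nu>3k$. Let $s_1,s_2$ be the $(p_1p_2)^\nu$-th powers of elements with $\chi$-values $k(2,1)$ and $k(1,2)$. The $p_i^\nu$-th powers form a subfield of $\mathbb K_i$. So for every $f$, the element $\lambda_i(f)$ is zero or has valuation divisible by $p_i^\nu$.

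A group is not the union of two proper subgroups. Hence some $m\in M$ has $\psi_1(m)\ne0$ and $\psi_2(m)\ne0$. Choose $g$ with $\chi(g)=(k,k)$, and consider the four elements $g^j\cdot m$ for $0\le j\le3$.

For each $i$, their values under $v_i\circ\psi_i$ are distinct modulo $p_i^\nu$. If $\psi_i([s_1,s_2])\neq0$, discard the element, if any, whose value is congruent to $v_i(\psi_i([s_1,s_2]))$. At least two elements remain. Call two of them $m_1,m_2$.

Now apply $\psi_i$ to the equation in the statement. The non-zero terms among the three have pairwise distinct valuations. Since their sum is zero, all three terms vanish. ∎

Call $(z_1,z_2)\in\mathbb Z^2$ *positive* if $2z_1+z_2>0$ and $z_1+2z_2>0$. A *chain* is a finite subset of $\mathbb Z^2$ that can be ordered so that consecutive differences are positive. Subsets of chains are chains. Along a chain, both $v_1(\lambda_1(Y^{\boldsymbol z}))$ and $v_2(\lambda_2(Y^{\boldsymbol z}))$ increase strictly.

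**Lemma 6.4.** *Let $U,V$ be chains, and let $f=\sum_{\boldsymbol z\in U}Y^{\boldsymbol z}-\sum_{\boldsymbol z\in V}Y^{\boldsymbol z}$. If $\lambda_1(f)=\lambda_2(f)=0$, then $U=V$.*

*Proof.* Remove the common elements of $U$ and $V$, and suppose that some element remains. In a vanishing sum, the least valuation is attained at least twice. Within a chain, the least valuation is attained only by the first element.

So both remaining chains are non-empty, and their first elements give the same valuation for $i=1$ and for $i=2$. These two valuations determine a point of $\mathbb Z^2$. The first elements are therefore equal, a contradiction. ∎

#### Step 2: simulating a machine along a chain

Store the counters of $\mathcal M$ in one register $x=2^{x_1}3^{x_2}7^j$, where $j$ is irrelevant. Every transition becomes one or two *rules* $(d,e,\theta)$, meaning: if $x\equiv e\pmod d$, replace $x$ by $\theta x$.

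| | increment | decrement | zero test |
|---|---|---|---|
| $x_1$ | $(1,1,14)$ | $(2,2,7/2)$ | $(2,1,7)$ |
| $x_2$ | $(1,1,21)$ | $(3,3,7/3)$ | $(3,1,7)$, $(3,2,7)$ |

In every rule, $1\le e\le d$ and $\theta>2$, and both $\theta d$ and $\theta e$ are integers.

For $\varepsilon\in\{1,2\}$, put $\bar\varepsilon=3-\varepsilon$. Build an automaton with states $(q,\varepsilon)$, where $q$ is a state of $\mathcal M$. For each rule $(d,e,\theta)$ from $q$ to $q'$, allow it to pass from $(q,\varepsilon)$ to $(q',\bar\varepsilon)$ by reading any word in
$$\big(s_\varepsilon^{-d}s_{\bar\varepsilon}^{\,\theta d}\big)^*\;s_\varepsilon^{-e}s_{\bar\varepsilon}^{\,\theta e}\;m_{\bar\varepsilon}.\tag{4}$$
It starts in the initial state of $\mathcal M$ with $\varepsilon=1$, and accepts in the halting state with either $\varepsilon$. Let $S_0$ be the set it accepts. With $F=\{s_1^{\pm1},s_2^{\pm1}\}^*$, define
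$$S=S_0\;F\;\{s_1,\ m_1^{-1}s_1\}^*\;F\;\{s_2,\ m_2^{-1}s_2\}^*\;F,$$
$$g_n=s_2\,m_2\,s_2^{-1}\,s_1^{\,7\cdot2^n}\,m_1.$$

*Proof of Theorem 3.4.* We show that $g_n^{-1}\in S$ if and only if $\mathcal M$ halts from $(n,0)$.

Consider a word representing an element of $g_nS$ according to the expressions above. The *position* of a letter is the vector of exponent sums of $s_1,s_2$ before it. Let $U_\varepsilon$ and $V_\varepsilon$ be the sets of positions of the letters $m_\varepsilon$ and $m_\varepsilon^{-1}$. Write $\boldsymbol e_1,\boldsymbol e_2$ for the standard basis of $\mathbb Z^2$.

The first two markers are $m_2$ at $\boldsymbol e_2$ and $m_1$ at $7\cdot2^n\boldsymbol e_1$. Their difference is positive. A word in (4) moves by
$$l\,(-\boldsymbol e_\varepsilon+\theta\,\boldsymbol e_{\bar\varepsilon}),\qquad l\in e+d\mathbb N,\tag{5}$$
which is positive because $\theta>2$. Hence $U_1$ and $U_2$ are chains. Each $V_\varepsilon$ is a chain on a line parallel to $\boldsymbol e_\varepsilon$. None of these four sets lists a position twice.

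Let $w$ be the word obtained by deleting all markers. Moving the markers to the left shows that the original word has value
$$(f_1\cdot m_1+f_2\cdot m_2)\;w,\qquad f_\varepsilon=\sum_{\boldsymbol z\in U_\varepsilon}Y^{\boldsymbol z}-\sum_{\boldsymbol z\in V_\varepsilon}Y^{\boldsymbol z}.\tag{6}$$

Suppose this value is neutral. Then $\chi(w)=0$, so both exponent sums of $w$ vanish. Thus $w$ is a product of conjugates of $[s_1,s_2]^{\pm1}$ by words in $s_1,s_2$. In other words, $w=f_0\cdot[s_1,s_2]$ for some $f_0$. Lemmas 6.3 and 6.4 give $U_1=V_1$ and $U_2=V_2$.

So $U_\varepsilon$ lies on a line parallel to $\boldsymbol e_\varepsilon$. The first two markers show that this line is the axis $\mathbb Z\boldsymbol e_\varepsilon$. A move (5) starting at $x\boldsymbol e_\varepsilon$ ends on the other axis only if $l=x$. In that case $x\equiv e\pmod d$, and the move ends at $\theta x\,\boldsymbol e_{\bar\varepsilon}$. By induction, the path in $S_0$ is a halting computation from the register value $7\cdot2^n$.

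Conversely, given a halting computation, follow it in $S_0$, taking $l=x$ at each step. Use the first factor $F$ to cancel all letters $s_j^{\pm1}$ read so far. Walk along the first axis and erase the markers $m_1$, then return to the origin using $F$. Do the same on the second axis. This gives $w=1$ and $f_1=f_2=0$ in (6). ∎

## 7 Actions of rank at most one

It remains to prove Proposition 3.5. We first describe the relevant modules up to finite index.

**Lemma 7.1.** *Let $M$ be a finitely generated $\mathbb Z[X^\pm]$-module with $TM=0$ for some $T\ge1$. Then $M$ has a finite index submodule isomorphic to $A[X^\pm]$, for a finite abelian group $A$.*

*Proof.* By splitting $M$ into its primary parts as an abelian group, we may assume $T=p^e$. The localization $\mathcal O$ of $\mathbb Z[X^\pm]$ at the prime $(p)$ is a discrete valuation ring with uniformizer $p$. Hence
$$M\otimes\mathcal O\cong\bigoplus_j\mathcal O/p^{e_j}\mathcal O.$$
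After multiplying by elements outside $(p)$, we may take the generators of these summands to be images of elements $m_j\in M$ with $p^{e_j}m_j=0$.

These elements define a map $\bigoplus_j(\mathbb Z/p^{e_j}\mathbb Z)[X^\pm]\to M$. It is injective, because $(\mathbb Z/p^{e_j}\mathbb Z)[X^\pm]$ embeds in $\mathcal O/p^{e_j}\mathcal O$. Its cokernel is finitely generated and vanishes after localization. So the cokernel is killed by $p^e$ and by some $f\notin(p)$. The ring $\mathbb Z[X^\pm]/(p^e,f)$ is finite, hence so is the cokernel. ∎

*Proof of Proposition 3.5.* Write $M=[G,G]$, $h=h(G)$ and $r=r(G)\le1$, and let $TM=0$. Choose $z_1,\dots,z_{h-r}\in C_G(M)$ whose images in $G/M$ are independent. If $r=1$, also choose $t\in G$ acting on $M$ with infinite order. The images of these $h$ elements form a basis of a finite index subgroup of $G/M$. The module $M$ is still finitely generated over the group ring of this subgroup.

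For $g\in G$, we have $gz_ig^{-1}=cz_i$ with $c\in M$. Since $c$ commutes with $z_i$, it follows that $gz_i^Tg^{-1}=c^Tz_i^T=z_i^T$. Thus the elements $z_i^T$ generate a central subgroup $Z\cong\mathbb Z^{h-r}$.

If $r=0$, then $M$ is a finitely generated torsion abelian group. So $M$ is finite and $Z$ has finite index in $G$.

If $r=1$, then $M$ is a finitely generated $\mathbb Z[X^\pm]$-module, with $X$ acting as $t$. It is infinite, because $t$ acts with infinite order. Lemma 7.1 gives a finite index submodule $M_0\cong A[X^\pm]$ with $A\ne0$. The subgroup
$$(M_0\rtimes\langle t\rangle)\times Z\;\cong\;(A\wr\mathbb Z)\times\mathbb Z^{h-1}$$
meets $M$ in $M_0$ and has finite index image in $G/M$. It therefore has finite index in $G$. ∎
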